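\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,graphicx,cmll,hyperref}

\newcommand{\defn}[1]{{\itshape\bfseries #1}}
\newcommand{\PiL}{\mathsf{PiL}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\EPP}{\mathsf{EPP}}
\newcommand{\Sync}{\mathsf{Sync}}
\newcommand{\Choice}{\mathsf{Choice}}
\newcommand{\new}{\mathord{\reflectbox{$\mathsf N$}}}
\newcommand{\bef}{\blacktriangleleft}
\newcommand{\fof}[1]{[\![#1]\!]}
\newcommand{\out}[2]{\langle #1!#2\rangle}
\newcommand{\inp}[2]{(#1?#2)}
\newcommand{\send}[2]{#1!\langle #2\rangle.}
\newcommand{\recv}[2]{#1?(#2).}
\newcommand{\sel}{\triangleleft}
\newcommand{\bra}{\triangleright}
\newcommand{\pp}{\mathsf p}
\newcommand{\pq}{\mathsf q}
\newcommand{\pr}{\mathsf r}

\begin{document}

\title{Deadlock-Freedom, Provability and Choreographies: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
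\titlerunning{Deadlock-Freedom, Provability and Choreographies}
\institute{}
\maketitle

\begin{abstract}
Acclavio, Manara and Montesi showed that a race-free process of the
recursion-free $\pi$-calculus is deadlock-free exactly when its formula is
derivable in the logic $\PiL$, and deduced that choreographies are complete for
deadlock-free, race-free networks. We give short, self-contained proofs of both
results. They use no cut elimination, no rule permutations, no intermediate
proof system and no operational semantics of choreographies. The main step reads
a sequent as an inequality in a testing preorder, which makes each rule sound on
its own.

The result on choreographies was obtained under a naming convention. We show
that it is false without this convention, and that it holds for all race-free
networks once the two ends of an instruction may use different names for their
channel.
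\end{abstract}

\section{Introduction}

In the formulas-as-processes reading of linear logic, a formula is a concurrent
program and searching for a proof is running it~\cite{Miller,Bruscoli}.
Acclavio, Manara and Montesi~\cite{AMM} developed this reading for the
recursion-free $\pi$-calculus. They translate a process $P$ into a formula
$\fof P$ of the system $\PiL$~\cite{AM24}, and prove that a race-free $P$ is
deadlock-free if and only if $\fof P$ is derivable. From this they obtain that a
race-free network is deadlock-free if and only if it is the projection of a
choreography, that is, of a global program listing its interactions.

Their proofs transform derivations. To pass from executions to derivations, they
turn each reduction into a linear implication, compose the implications by cuts,
and eliminate the cuts. To come back, they permute rules until the derivation
consists of blocks, one for each interaction. Choreographies are read off a
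second sequent calculus built from these blocks, and are related to networks by
an operational correspondence theorem.

In this paper we show that none of these transformations is needed.

\subsection{Contributions of the paper}

Call a process \emph{successful} if some scheduler drives it to termination
whatever internal choices it makes. A classical diamond argument shows that a
successful race-free process is deadlock-free (Lemma~\ref{lem:diamond}). So, to
prove deadlock-freedom, we only have to exhibit one schedule. Both results then
follow from the two cycles in Figure~\ref{fig:map}.

\begin{enumerate}
\item We prove the logical characterisation of deadlock-freedom
(Theorem~\ref{thm:logic}) for all race-free processes, with the same restricted
set of rules as in~\cite{AMM}. One direction is a direct proof search. The other
is an induction on an arbitrary derivation. Its invariant is our main new
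ingredient: an atom is read as a prefix whose continuation is still to be run.

\item We prove the completeness of choreographies without using logic
(Theorem~\ref{thm:chor}). The statement of~\cite{AMM}, under the naming
convention assumed there, is Corollary~\ref{cor:plain}. The convention is a real
restriction: without it the statement fails (Proposition~\ref{prop:counter}).
Theorem~\ref{thm:chor} covers all race-free networks by letting sender and
receiver name their channel differently.
\end{enumerate}

The only background we assume is the standard form of processes modulo
structural equivalence, recalled in Section~\ref{sec:calculus}. We do not
revisit the results of~\cite{AMM} on progress.

\begin{figure}[t]
\[
\begin{array}{ccccc}
\fof P\text{ derivable}
&\overset{\text{Lemma~\ref{lem:search}}}{\Longleftarrow}&
P\text{ deadlock-free}
&\overset{\text{Theorem~\ref{thm:chor}}}{\Longrightarrow}&
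P=\EPP(C)
\\[4pt]
\big\|&&\big\Uparrow\rlap{\scriptsize\ Lemma~\ref{lem:diamond}}&&\big\|
\\[2pt]
\fof P\text{ derivable}
&\overset{\text{Lemma~\ref{lem:sound}}}{\Longrightarrow}&
P\text{ successful}
&\overset{\text{Theorem~\ref{thm:chor}}}{\Longleftarrow}&
P=\EPP(C)
\end{array}
\]
\caption{Plan of the proofs for a race-free $P$. On the right, $P$ is a network
and $C$ is a coherent choreography.}
\label{fig:map}
\end{figure}

\subsection{Structure of the paper}

Section~\ref{sec:logic} recalls the rules of $\PiL$. Section~\ref{sec:pi}
recalls the $\pi$-calculus and proves the logical characterisation.
Section~\ref{sec:chor} treats choreographies. Section~\ref{sec:rel} compares our
proofs with earlier work, and Section~\ref{sec:conc} concludes.

\section{The Logic $\PiL$}\label{sec:logic}

Fix an infinite set of \defn{names} $x,y,\dots$ and a disjoint set of
\defn{labels} $\ell$. An \defn{action} $a$ is an atom $\out xv$ or $\inp xv$,
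where $v$ is a name or a label. We need the following formulas, taken up to
renaming of bound names, with $I$ finite and non-empty:
\[
A,B::=\circ\mid a\mid A\parr B\mid A\bef B\mid
\textstyle\bigoplus_{i\in I}A_i\mid\bigwith_{i\in I}A_i\mid
\exists x.A\mid\new x.A .
\]
A \defn{sequent} is a finite multiset of formulas. It is \defn{derivable} if it
has a derivation by the rules in Figure~\ref{fig:rules}. The rules called
$\mathsf{mix}$, $\bef^\circ$ and $\bef$ in~\cite{AMM} are the cases $n=0,1,2$ of
$\bef_n$. We take this uniform presentation from~\cite{AM26}.

\begin{figure}[t]
\[
\begin{array}{c}
\dfrac{}{\vdash\out xv,\inp xv}\,\mathsf{ax}
\qquad
\dfrac{}{\vdash\circ}\,{\circ}
\qquad
\dfrac{\vdash\Gamma,A,B}{\vdash\Gamma,A\parr B}\,{\parr}
\qquad
\dfrac{\vdash\Gamma,A[y/x]}{\vdash\Gamma,\exists x.A}\,\exists
\\[16pt]
\dfrac{\vdash\Gamma,A_j}{\vdash\Gamma,\bigoplus_{i\in I}A_i}\,{\oplus}
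\qquad
\dfrac{\{\vdash\Gamma,A_i\}_{i\in I}}{\vdash\Gamma,\bigwith_{i\in I}A_i}\,{\with}
\qquad
\dfrac{\vdash\Gamma,A}{\vdash\Gamma,\new x.A}\,\new
\\[16pt]
\dfrac{\vdash\Gamma,A_1,\dots,A_n\qquad\vdash\Delta,B_1,\dots,B_n}
      {\vdash\Gamma,\Delta,A_1\bef B_1,\dots,A_n\bef B_n}\,{\bef_n}
\end{array}
\]
\caption{The rules. In $\exists$, $y$ is a name. In $\oplus$, $j\in I$. In the
rule for the nominal quantifier, $x$ is not free in $\Gamma$.}
\label{fig:rules}
\end{figure}

\begin{remark}\label{rem:full}
The full system $\PiL$ also has $\otimes$, $\forall$ and a quantifier dual to
$\new$, and its judgements carry a store of names. It has no cut rule, so these
three operators never occur in a derivation of one of our formulas. Of its three
rules for $\new$-formulas, one consumes a store entry that only the dual
quantifier can create. The other two are our rule $\new$, with or without
recording $x$ in the store. Hence, if one of our formulas is derivable in $\PiL$
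from the empty store, erasing the stores gives a derivation in
Figure~\ref{fig:rules}. Conversely, a derivation in Figure~\ref{fig:rules} with
$n\le2$ throughout is a derivation in $\PiL$ with empty stores.
\end{remark}

\section{The $\pi$-calculus in $\PiL$}\label{sec:pi}

We recall the calculus, reduce deadlock-freedom to the existence of one good
schedule, and then prove the characterisation.

\subsection{Processes and their reduction semantics}\label{sec:calculus}

\defn{Processes} are generated as follows, where $L$ is a finite non-empty set
of labels:
\[
\begin{array}{rcl}
P,Q&::=&\Nil\ \big|\ (P\mid Q)\ \big|\ (\nu x)P\ \big|\ G\\[2pt]
G&::=&\send xyP\ \big|\ \recv xyP\ \big|\
x\sel\{\ell:P_\ell\}_{\ell\in L}\ \big|\ x\bra\{\ell:P_\ell\}_{\ell\in L}.
\end{array}
\]
We call $G$ a \defn{guard} on the channel $x$. The four kinds of guard are send,
receive, selection and branching. Restriction binds $x$, a receive binds $y$,
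and substitution avoids capture. \defn{Structural equivalence} $\equiv$ is the
least congruence that includes renaming of bound names, makes parallel
composition associative and commutative with unit $\Nil$, lets restrictions
commute, and satisfies $(\nu x)Q\equiv Q$ and
$(\nu x)P\mid Q\equiv(\nu x)(P\mid Q)$ when $x$ is not free in $Q$.

Guards offer actions:
\[
\begin{array}{l@{\qquad}l}
\send xyP\xrightarrow{\out xy}P
&x\sel\{\ell:P\}\xrightarrow{\out x\ell}P\\
\recv xzP\xrightarrow{\inp xy}P[y/z]
&x\bra\{\ell:P_\ell\}_{\ell\in L}\xrightarrow{\inp x{\ell'}}P_{\ell'}
\quad(\ell'\in L).
\end{array}
\]
We group reductions into \defn{moves}, each with a set of \defn{outcomes}:
\[
\begin{array}{l@{\quad}l@{\quad}l}
\Sync:&G\mid G'\rightsquigarrow\{K\mid K'\}
&\text{if }G\xrightarrow{\out xv}K\text{ and }G'\xrightarrow{\inp xv}K',\\[3pt]
\Choice:&x\sel\{\ell:P_\ell\}_{\ell\in L}\rightsquigarrow
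\big\{x\sel\{\ell:P_\ell\}\big\}_{\ell\in L}&\text{if }|L|\ge2 .
\end{array}
\]
If $M\rightsquigarrow\{M_i\}_i$ is one of these and
$P\equiv(\nu\tilde x)(M\mid T)$, then $P$ has a move with outcomes
$(\nu\tilde x)(M_i\mid T)$. We write $P\to Q$ if $Q$ is equivalent to an outcome
of a move of $P$. This is the standard reduction relation recalled
in~\cite[Section~3.1]{AMM}, with $\Sync$ covering the rules $\mathsf{Com}$ and
$\mathsf{Label}$.

A process is \defn{stuck} if it has no move and is not equivalent to $\Nil$. It
has a \defn{race} if it is equivalent to $(\nu\tilde x)(G\mid G'\mid T)$ with
$G,G'$ guards of the same kind on the same channel. It is \defn{deadlock-free}
(resp.\ \defn{race-free}) if no process reachable from it in zero or more steps
is stuck (resp.\ has a race). Both properties are preserved by reduction.

Every $P$ is equivalent to a \defn{standard form}
$(\nu\tilde x)(G_1\mid\dots\mid G_n)$ with $n\ge0$ (see~\cite{Milner}). The laws
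of $\equiv$ change this form only by reordering, renaming bound names, adding or
removing unused restrictions, and replacing continuations by equivalent ones.
So we may work on any one standard form: $P\equiv\Nil$ iff $n=0$, a race is
between two of the $G_i$, and a move uses one or two of the $G_i$. In
particular, $(\nu x)P$ is deadlock-free, or race-free, iff $P$ is.

\begin{remark}
We have made explicit two conventions that the characterisation needs. First,
$\Choice$ requires $|L|\ge2$. Otherwise $x\sel\{\ell:\Nil\}$ would reduce to
itself, and would be deadlock-free with an underivable formula. Second, labels
are not names, so they are not witnesses for $\exists$. Otherwise the stuck
process $x\sel\{\ell:\Nil\}\mid\recv xy\Nil$ would have a derivable formula.
\end{remark}

\subsection{One Schedule Suffices}

\begin{definition}
The \defn{successful} processes are defined inductively: $P$ is successful if
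$P\equiv\Nil$, or if $P$ has a move all of whose outcomes are successful.
\end{definition}

In the terms of~\cite{AMM}, $P$ has an execution tree whose leaves are all
equivalent to $\Nil$. If $P$ is successful, then so is $(\nu x)P$, by the same
moves.

\begin{lemma}\label{lem:diamond}
A successful race-free process is deadlock-free.
\end{lemma}
\begin{proof}
A successful process is not stuck. So it suffices to show that if $P$ is
successful and race-free and $P\to Q$, then $Q$ is successful. We use induction
on the proof that $P$ is successful. Since $P$ reduces, that proof starts with a
move $m$. Let $Q$ be an outcome of the move $m'$, and view both moves on one
standard form of $P$. If $m=m'$ we are done.

Otherwise $m$ and $m'$ use disjoint guards. Indeed, a guard used by a $\Choice$
is used by no other move, a $\Sync$ is determined by its two guards, and two
different partners for one guard would form a race. Thus
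$P\equiv(\nu\tilde x)(M\mid M'\mid T)$ and
$Q\equiv(\nu\tilde x)(M\mid M''\mid T)$, where $m$ is
$M\rightsquigarrow\{M_i\}_i$ and $M'\to M''$. Each outcome
$(\nu\tilde x)(M_i\mid M'\mid T)$ of $m$ is race-free and reduces to
$Q_i=(\nu\tilde x)(M_i\mid M''\mid T)$, so $Q_i$ is successful by induction. The
$Q_i$ are the outcomes of a move of $Q$.\qed
\end{proof}

For processes $R$ and $K$, write
\[
R\succeq K\quad\text{iff}\quad
\text{for every $T$, if $K\mid T$ is successful then so is $R\mid T$.}
\]
The following facts are immediate from the definitions.
\begin{itemize}
\item[(a)] $\succeq$ is a preorder containing $\equiv$, and $R\succeq K$ implies
$R\mid U\succeq K\mid U$.
\item[(b)] If $R$ has a move all of whose outcomes are $\succeq K$, then
$R\succeq K$.
\end{itemize}

\subsection{From Processes to Formulas and Back}

The translation of~\cite{AMM} is the following, where $z$ is chosen different
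from $x$:
\[
\begin{array}{c}
\fof\Nil=\circ\qquad
\fof{P\mid Q}=\fof P\parr\fof Q\qquad
\fof{(\nu x)P}=\new x.\fof P\\[4pt]
\fof{\send xyP}=\out xy\bef\fof P\qquad
\fof{\recv xzP}=\exists z.(\inp xz\bef\fof P)\\[4pt]
\fof{x\sel\{\ell:P_\ell\}_{\ell\in L}}
  =\bigwith_{\ell\in L}(\out x\ell\bef\fof{P_\ell})\\[4pt]
\fof{x\bra\{\ell:P_\ell\}_{\ell\in L}}
  =\bigoplus_{\ell\in L}(\inp x\ell\bef\fof{P_\ell}).
\end{array}
\]
It commutes with substitution of names.

A derivation of $\fof P$ also contains formulas that translate no process,
because $\bef_n$ sends a prefix to one premise and its continuation to the
other. We read such a prefix as the whole guard it came from, and record its
continuation as work left over.

\begin{definition}
A \defn{reading} of a formula $A$ is a pair of processes $(R,K)$ such that one
of the following holds:
\begin{itemize}
\item[(i)] $A=\fof R$ and $K=\Nil$;
\item[(ii)] $A=a\bef\fof Q$ for some $a$ and $Q$ with $R\xrightarrow{a}Q$, and
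$K=\Nil$;
\item[(iii)] $A$ is an action $a$, and $R\xrightarrow{a}K$.
\end{itemize}
A reading of a sequent $A_1,\dots,A_n$ is a pair
$(R_1\mid\dots\mid R_n,\ K_1\mid\dots\mid K_n)$, where each $(R_i,K_i)$ is a
reading of $A_i$.
\end{definition}

\subsection{Deadlock-Freedom as Derivability}

\begin{lemma}\label{lem:sound}
If $(R,K)$ is a reading of a derivable sequent, then $R\succeq K$.
\end{lemma}
\begin{proof}
By induction on the height of the derivation, with cases on the last rule.
Except for $\mathsf{ax}$ and $\bef_n$, the principal formula can only be read
by~(i).
\begin{itemize}
\item Rule $\circ$. Here $R=K=\Nil$.

\item Rule $\mathsf{ax}$. Both atoms are read by~(iii), so $R$ has a $\Sync$
move with outcome $K$. Apply~(b).

\item Rules $\parr$, $\exists$ and $\oplus$. Up to $\equiv$, the same pair
$(R,K)$ is a reading of the premise. Use~(i) for $\parr$, and~(ii) for $\exists$
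and $\oplus$.

\item Rule $\with$. Here $R\equiv R'\mid x\sel\{\ell:Q_\ell\}_{\ell\in L}$.
By~(ii), the premise for $\ell$ has the reading
$(R'\mid x\sel\{\ell:Q_\ell\},K)$, so $R'\mid x\sel\{\ell:Q_\ell\}\succeq K$. If
$|L|=1$ this is the claim. Otherwise apply~(b) to the $\Choice$ move.

\item Rule $\new$, with premise $\Gamma,\fof Q$. Here $R\equiv R'\mid(\nu x)Q$,
where $(R',K)$ reads $\Gamma$. Let $K\mid T$ be successful. Swapping $x$ with a
fresh name throughout the derivation of the premise changes neither $\Gamma$ nor
the height, so we may assume that $x$ is not free in $R'$ or $T$. By induction
$R'\mid Q\mid T$ is successful, and hence so is
$(\nu x)(R'\mid Q\mid T)\equiv R\mid T$.

\item Rule $\bef_n$. Each principal formula is read by~(ii), or by~(i) as a
send. Either way it is $a_i\bef\fof{Q_i}$, read as $(G_i,\Nil)$ with
$G_i\xrightarrow{a_i}Q_i$. Put $G=G_1\mid\dots\mid G_n$ and
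$Q=Q_1\mid\dots\mid Q_n$, both $\Nil$ if $n=0$. Let $(R_\Gamma,K_\Gamma)$ and
$(R_\Delta,K_\Delta)$ be the readings of the contexts. The left premise has the
reading $(R_\Gamma\mid G,\ K_\Gamma\mid Q)$ by~(iii), and the right premise has
the reading $(R_\Delta\mid Q,\ K_\Delta)$ by~(i). By induction and~(a),
\[
R\ \equiv\ R_\Gamma\mid G\mid R_\Delta\ \succeq\ K_\Gamma\mid Q\mid R_\Delta
\ \succeq\ K_\Gamma\mid K_\Delta\ \equiv\ K .
\]
\end{itemize}
This covers all the rules.\qed
\end{proof}

\begin{lemma}\label{lem:search}
If $P$ is deadlock-free, then $\fof P$ is derivable, using $\bef_n$ only for
$n\in\{0,2\}$.
\end{lemma}
\begin{proof}
Say that $\fof R$ \emph{stands for} $R$, and that $\out x\ell\bef\fof Q$ stands
for $x\sel\{\ell:Q\}$. A sequent of such formulas stands for the parallel
composition of their processes. We derive every non-empty sequent $\Gamma$ that
stands for a deadlock-free process, by induction on the number of units, atoms,
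connectives and quantifiers in $\Gamma$.

If $\Gamma$ contains $\circ$, use the rule $\circ$, together with $\bef_0$ and
induction if other formulas remain. If $\Gamma$ contains a formula with main
operator $\parr$, $\new$ or $\with$, apply its rule, with a fresh name for
$\new$. Each premise stands for the same process up to $\equiv$, for that
process with an outer restriction removed, or for an outcome of a $\Choice$. All
of these are deadlock-free, so induction applies.

Otherwise $\Gamma$ stands for a non-empty parallel composition of guards with no
$\Choice$ move. It is not stuck, so two of its guards satisfy
$G\xrightarrow{\out xv}K$ and $G'\xrightarrow{\inp xv}K'$. The formula standing
for $G$ is $\out xv\bef\fof K$, since no $\with$-formula is left. We build
\[
\dfrac{
 \dfrac{\dfrac{}{\vdash\out xv,\inp xv}\,\mathsf{ax}\qquad
        \vdash\Gamma',\fof K,\fof{K'}}
       {\vdash\Gamma',\ \out xv\bef\fof K,\ \inp xv\bef\fof{K'}}\,{\bef_2}
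}{\vdash\Gamma',\ \out xv\bef\fof K,\ \fof{G'}}\,{\exists\text{ or }\oplus}
\]
The open premise is smaller and stands for a reduct, so induction applies.\qed
\end{proof}

\begin{theorem}[{\cite[Section~3.4]{AMM}}]\label{thm:logic}
A race-free process $P$ is deadlock-free iff $\fof P$ is derivable in $\PiL$. In
that case the rules $\circ$, $\mathsf{ax}$, $\parr$, $\mathsf{mix}$, $\bef$,
$\with$, $\oplus$, $\exists$ and $\new$ suffice, with all stores empty.
\end{theorem}
\begin{proof}
By Remark~\ref{rem:full} we may work in Figure~\ref{fig:rules}.
Lemma~\ref{lem:search} gives the forward direction and the list of rules.
Conversely, $(P,\Nil)$ is a reading of $\fof P$, so $P\succeq\Nil$ by
Lemma~\ref{lem:sound}. Taking $T=\Nil$ shows that $P$ is successful, and
Lemma~\ref{lem:diamond} applies.\qed
\end{proof}

\section{Choreographies are Complete}\label{sec:chor}

Of the results above, this section uses only Lemma~\ref{lem:diamond}.

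A process is \defn{sequential} if it contains neither parallel composition nor
restriction. An \defn{endpoint process}, or network, is a term
$(\nu\tilde x)\prod_{\pr\in I}\pr::S_\pr$, where $I$ is a finite set of process
names and each $S_\pr$ is sequential. It behaves as the process obtained by
erasing the process names. When comparing endpoint processes we ignore the order
of components, and components $\pr::\Nil$.

\subsection{Choreographies and their Projection}

A \defn{choreography} is a term $(\nu\tilde x)C$, where
\[
\begin{array}{rcl}
C&::=&\mathbf 0\ \ \big|\ \ \pp.x\to\pq.y:(k,h)\,;C\\[2pt]
&\big|&\pp.L\to\pq.L':(k,h)\,
\{\ell:C_\ell\}_{\ell\in L}\,\{\ell:U_\ell\}_{\ell\in L'\setminus L}
\end{array}
\]
with $\pp\ne\pq$, $\emptyset\ne L\subseteq L'$ and each $U_\ell$ sequential. In
a communication, $\pp$ sends $x$ and $\pq$ receives it as $y$. In a choice,
$\pp$ picks a label of $L$, and the $U_\ell$ are branches of $\pq$ that are
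never selected. The channel is called $k$ by $\pp$ and $h$ by $\pq$. The
instructions of~\cite{AMM} are those with $k=h$. Restrictions are outermost
because projection is defined in~\cite{AMM} only in that case.

The \defn{endpoint projection} is
$\EPP((\nu\tilde x)C)=(\nu\tilde x)\prod_\pr\pr::\EPP_\pr(C)$, where
$\EPP_\pr(\mathbf 0)=\Nil$ and the two instructions project as follows:
\[
\begin{array}{l|l|l}
&\text{ communication}&\text{ choice}\\\hline
\pr=\pp\ &\ \send kx\EPP_\pp(C)\ &\ k\sel\{\ell:\EPP_\pp(C_\ell)\}_{\ell\in L}\\
\pr=\pq\ &\ \recv hy\EPP_\pq(C)\ &\
 h\bra\big(\{\ell:\EPP_\pq(C_\ell)\}_{\ell\in L}\cup
           \{\ell:U_\ell\}_{\ell\in L'\setminus L}\big)\\
\text{otherwise}\ &\ \EPP_\pr(C)&\ \bigsqcup_{\ell\in L}\EPP_\pr(C_\ell)
\end{array}
\]
The \defn{merge} $\sqcup$~\cite{CHY} is a partial operation on sequential terms,
with $\Nil\sqcup\Nil=\Nil$. Two terms with the same send or receive prefix merge
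by merging their continuations. Two selections with the same channel and labels
merge branch by branch. Two branchings on the same channel merge by taking all
their branches and merging those with a common label. No other merge is defined.

Write $S\sqsupseteq S'$ if $S$ is obtained from $S'$ by adding branches to
branchings, at any depth. This is a preorder. By induction on terms,
$S\sqcup S=S$, and $S\sqcup S'\sqsupseteq S,S'$ whenever the merge is defined.

The two names in an instruction must denote the same channel. An
\defn{environment} $\sigma$ gives each process name $\pr$ a substitution
$\sigma_\pr$ of names for names. We write $\sigma[\pp.x\to\pq.y]$ for $\sigma$
with $\sigma_\pq(y)$ reset to $\sigma_\pp(x)$.

\begin{definition}
The term $\mathbf 0$ is \defn{$\sigma$-coherent} for every $\sigma$. A
communication is $\sigma$-coherent if $\sigma_\pp(k)=\sigma_\pq(h)$ and its
continuation is $\sigma[\pp.x\to\pq.y]$-coherent. A choice is $\sigma$-coherent
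if $\sigma_\pp(k)=\sigma_\pq(h)$ and every $C_\ell$ is $\sigma$-coherent. A
choreography $(\nu\tilde x)C$ is \defn{coherent} if $C$ is coherent for the
identity environment.
\end{definition}

\subsection{Networks as Choreographies}

A \defn{configuration} $(S,\sigma)$ is a family $S=(S_\pr)_{\pr\in I}$ of
sequential terms with an environment. It denotes the process
$\prod_\pr S_\pr\sigma_\pr$, and we apply the vocabulary of processes to it. An
\defn{interaction} of $(S,\sigma)$ is a pair $\pp\ne\pq$ of one of the following
forms, with $\sigma_\pp(k)=\sigma_\pq(h)$.
\begin{enumerate}
\item $S_\pp=\send kxS'_\pp$ and $S_\pq=\recv hyS'_\pq$. Its one
\defn{successor} is $(S',\sigma[\pp.x\to\pq.y])$, where $S'_\pr=S_\pr$ for
$\pr\ne\pp,\pq$.
\item $S_\pp=k\sel\{\ell:S^\ell_\pp\}_{\ell\in L}$ and
$S_\pq=h\bra\{\ell:S^\ell_\pq\}_{\ell\in L'}$ with $L\subseteq L'$. Its
successors are the $(S^\ell,\sigma)$ for $\ell\in L$, where $S^\ell_\pr=S_\pr$
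for $\pr\ne\pp,\pq$.
\end{enumerate}
An interaction is a $\Sync$, preceded by a $\Choice$ when $|L|\ge2$. So its
successors are reachable from $(S,\sigma)$, and if they are all successful then
so is $(S,\sigma)$.

\begin{lemma}\label{lem:interaction}
A race-free, deadlock-free configuration with a component other than $\Nil$ has
an interaction.
\end{lemma}
\begin{proof}
Apply $\Choice$ moves until none is left. The result is not stuck, so two
components $\pp$ and $\pq$ can synchronise. If they are a send and a receive, we
are done. Otherwise, in the original configuration, $\pp$ is a selection with
labels $L$ and $\pq$ is a branching with labels $L'$ on the same channel.

Suppose that $\ell\in L\setminus L'$. From the original configuration, let $\pp$
choose $\ell$ and then reduce as long as possible. Each step removes a guard or
a branch, so the run ends, and it ends in $\Nil$ by deadlock-freedom. After the
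choice of $\ell$, the first step that involves $\pp$ or $\pq$ is a $\Sync$. It
is not between $\pp$ and $\pq$, since $\ell\notin L'$. So one of them
synchronises with a third component, which is in a race with the other. This
contradiction gives $L\subseteq L'$.\qed
\end{proof}

\begin{theorem}\label{thm:chor}
A race-free endpoint process is deadlock-free iff it is the projection of a
coherent choreography.
\end{theorem}
\begin{proof}
Outer restrictions are copied by $\EPP$ and affect neither races nor deadlocks,
so we omit them. In each direction we prove a claim for all environments, and
the theorem is the case of the identity.

($\Rightarrow$) \emph{If $(S,\sigma)$ is race-free and deadlock-free, there is a
$\sigma$-coherent $C$, with process names in $I$, such that $\EPP_\pr(C)=S_\pr$
for all $\pr\in I$.} We use induction on the total size of $S$. If every $S_\pr$
is $\Nil$, take $\mathbf 0$. Otherwise Lemma~\ref{lem:interaction} gives an
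interaction. Its successors are smaller, race-free and deadlock-free, so
induction gives a term $C'$ for the successor in form~1, or terms $C_\ell$ for
the successors in form~2. Let $C$ be, respectively,
\[
\pp.x\to\pq.y:(k,h)\,;C'
\quad\text{or}\quad
\pp.L\to\pq.L':(k,h)\,\{\ell:C_\ell\}_{\ell\in L}\,
\{\ell:S^\ell_\pq\}_{\ell\in L'\setminus L}.
\]
By construction $C$ is $\sigma$-coherent and projects to $S_\pp$ and $S_\pq$ at
$\pp$ and $\pq$. At any other $\pr$ it projects to $S_\pr$, or to a merge of
copies of $S_\pr$, which is $S_\pr$.

($\Leftarrow$) \emph{If $C$ is $\sigma$-coherent, with process names in $I$, and
$S_\pr\sqsupseteq\EPP_\pr(C)$ for all $\pr\in I$, then $(S,\sigma)$ is
successful.} We use induction on $C$. If $C=\mathbf 0$, every $S_\pr$ is $\Nil$.
Otherwise let $\pp,\pq$ be the participants of the first instruction. The terms
$S_\pp$ and $S_\pq$ start as the projections do, except that $S_\pq$ may offer
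more labels. By coherence they form an interaction. For a communication with
continuation $C'$, the successor satisfies $S'_\pr\sqsupseteq\EPP_\pr(C')$ for
all $\pr$. For a choice, the successor for $\ell\in L$ satisfies
$S^\ell_\pr\sqsupseteq\EPP_\pr(C_\ell)$ for all $\pr$; for $\pr\ne\pp,\pq$ this
holds because a merge lies above its arguments. By induction all successors are
successful, and hence so is $(S,\sigma)$. Lemma~\ref{lem:diamond} now gives
deadlock-freedom.\qed
\end{proof}

\subsection{Instructions with One Channel Name}

We now recover the statement of~\cite[Section~4.4]{AMM}. A name occurs
\emph{under $\pr$} in a choreography if it is $\pr$'s channel, sent name or
receiving variable in some instruction, or occurs in an unselected branch of
$\pr$. The grammar of~\cite{AMM} asks that the variable $y$ of a communication
$\pp.x\to\pq.y$ occur in the continuation only under $\pq$. That paper also uses
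communications with $y=x$. We call a choreography \defn{plain} if $k=h$ in every
instruction and every communication is of one of these two sorts.

The \defn{naming convention} of~\cite{AMM}, stated in a footnote to its
Section~4.3, assumes that the process is written so that each receive binds the
very name sent to it. That is, whenever a send of $x$ synchronises with a
receive binding $y$ in an execution, $y=x$.

\begin{corollary}\label{cor:plain}
Let $P$ be a race-free endpoint process that follows the naming convention. Then
$P$ is deadlock-free iff it is the projection of a plain choreography.
\end{corollary}
\begin{proof}
($\Rightarrow$) Run the construction in Theorem~\ref{thm:chor} from the identity
environment. At that environment an interaction has $k=h$. In form~1 the
convention gives $y=x$, so the environment remains the identity. Hence the
result is plain.

($\Leftarrow$) It suffices to show that plain choreographies are coherent. We
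descend through the choreography with the following invariant: if
$\sigma_\pr(z)\ne z$, then $z$ occurs in what remains only under $\pr$. The
channel of the next instruction occurs under both $\pp$ and $\pq$, so
$\sigma_\pp$ and $\sigma_\pq$ both fix it, as coherence requires. In a
communication with $y=x$ the same holds for $x$, so $\sigma$ does not change. In
any other communication, $y$ occurs in the continuation only under $\pq$, so the
invariant is preserved.\qed
\end{proof}

In~\cite{AMM} the convention is presented as an initial renaming of bound names.
Such a renaming need not exist, and the corollary is false without the
convention.

\begin{proposition}\label{prop:counter}
For distinct names $k,a,b,y,u,w$, the endpoint process
\[
P\ =\ \pp::\send ka\send ab\send ab\Nil\ \mid\ \pq::\recv ky\recv yu\recv aw\Nil
\]
is race-free and deadlock-free. It is not the projection, even up to $\equiv$,
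of any choreography with $k=h$ in every instruction.
\end{proposition}
\begin{proof}
There is one sender and one receiver, so there is no race. The only execution
synchronises on $k$, $a$, $a$ and ends in $\Nil$. A choreography projecting to
$P$ consists, apart from unused restrictions, of three communications from $\pp$
to $\pq$. The projection at $\pp$ forces their channels to be $k,a,a$. So the
projection at $\pq$ has the form $\recv k{y'}\recv a{u'}\recv a{w'}\Nil$. If
$y'\ne a$, its second channel is free. If $y'=a$, its third channel is bound.
But in $P$ the second channel of $\pq$ is bound and the third is free.\qed
\end{proof}

For this process, Theorem~\ref{thm:chor} yields the coherent choreography
\[
\pp.a\to\pq.y:(k,k)\,;\ \pp.b\to\pq.u:(a,y)\,;\ \pp.b\to\pq.w:(a,a)\,;\ \mathbf 0 .
\]

\section{Related Work}\label{sec:rel}

Figure~\ref{fig:compare} lists what each direction uses in~\cite{AMM} and here.

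\begin{figure}[t]
\centering\small
\begin{tabular}{p{.25\textwidth}|p{.42\textwidth}|p{.27\textwidth}}
Direction & In \cite{AMM} & Here\\\hline
Deadlock-free to derivable &
Closure of implication under contexts, simulation of reductions, cut elimination &
Lemma~\ref{lem:search}\\\hline
Derivable to deadlock-free &
Permutation of rules into blocks, sufficiency of one execution tree &
Lemmas~\ref{lem:sound} and~\ref{lem:diamond}\\\hline
Deadlock-free to choreography &
The logical characterisation, further permutations, the calculus $\mathsf{ChorL}$ &
Lemma~\ref{lem:interaction} and one induction\\\hline
Choreography to deadlock-free &
Semantics of choreographies, operational correspondence for $\EPP$ &
Lemma~\ref{lem:diamond} and one induction
\end{tabular}
\caption{Ingredients of the two developments.}
\label{fig:compare}
\end{figure}

\smallskip\noindent\textbf{Formulas as Processes.}
The approach goes back to Miller~\cite{Miller}, and to Bruscoli~\cite{Bruscoli}
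for a logic with sequentiality. The system $\PiL$, the translation, execution
trees and the statements of Theorem~\ref{thm:logic} and
Corollary~\ref{cor:plain} are from~\cite{AM24,AMM}. The small derivation in
Lemma~\ref{lem:search} is essentially a block of~\cite{AMM}; we build it
directly instead of reaching it by normalisation. Applying invertible rules
first is standard in proof search~\cite{Andreoli}. Acclavio and
Manara~\cite{AM24,AM26} study $\PiL$ derivations modulo rule permutations by
means of proof nets. That theory says when two derivations are the same, a
question on which our argument gives no information.

\smallskip\noindent\textbf{Testing and Confluence.}
The relation $\succeq$ is a testing preorder in the style of De Nicola and
Hennessy~\cite{DH}. Proving linear rules sound against all test contexts is the
method of phase semantics~\cite{Girard} and of realisability by
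processes~\cite{Abramsky,Beffara}. What we add is the reading of atoms with a
left-over continuation, which handles $\bef_n$ with arbitrary premises.
Lemma~\ref{lem:diamond} is not new in substance. It is the classical argument
for commuting transitions (see Keller~\cite{Keller}), it is invoked without
proof in~\cite{AMM}, and a version for lock-freedom is proved
in~\cite[Theorem~3.4]{AMMP}.

\smallskip\noindent\textbf{Choreography Extraction.}
Building a choreography by executing a network, as in the first half of
Theorem~\ref{thm:chor}, is the method of Cruz-Filipe, Larsen and
Montesi~\cite{CLM}. Keeping unselected branches in the choreography is
from~\cite{AMM}, and our environments play the role of the usual process
stores~\cite{Montesi}. Related completeness results for global session types
are due to van Glabbeek, H\"ofner and Horne~\cite{GHH} and to Pischke and
Yoshida~\cite{PY}. Acclavio, Manara, Montesi and Peressotti~\cite{AMMP} extend
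the logical route of~\cite{AMM} to tail-recursive networks, using cyclic proofs
and a calculus of derived rules. In their networks each pair of processes has a
fixed private channel, so the problem in Proposition~\ref{prop:counter} does not
arise.

\section{Conclusion and Future Work}\label{sec:conc}

A derivation and a choreography each describe a schedule, and for a race-free
process one schedule is enough. Conversely, running a deadlock-free process
builds a derivation, and running a deadlock-free, race-free network builds a
choreography. Each of these facts has a short inductive proof. We close with two
questions.

\smallskip\noindent\textbf{Recursion.}
Success is an inductive notion. It would be interesting to know whether a fair,
coinductive variant of Lemma~\ref{lem:sound} applies to the cyclic proofs
of~\cite{AMMP}.

\smallskip\noindent\textbf{Name mobility.}
Coherence is checked by following names along each branch of a finite
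choreography. With recursion, one would want a type system that guarantees it.

\begin{thebibliography}{99}

\bibitem{Abramsky}
Abramsky, S.: Process realizability. arXiv:1512.06233

\bibitem{AM24}
Acclavio, M., Manara, G.: Proofs as execution trees for the $\pi$-calculus.
arXiv:2411.08847 (2024)

\bibitem{AM26}
Acclavio, M., Manara, G.: Proof nets for PiL (full version).
arXiv:2605.14476 (2026)

\bibitem{AMM}
Acclavio, M., Manara, G., Montesi, F.: Formulas as processes, deadlock-freedom
as choreographies (extended version). arXiv:2501.08928 (2025)

\bibitem{AMMP}
Acclavio, M., Manara, G., Montesi, F., Peressotti, M.: Two sides of the same
proof: extraction and projection in choreographic programming.
arXiv:2610.29736 (2026)

\bibitem{Andreoli}
Andreoli, J.-M.: Logic programming with focusing proofs in linear logic.
J. Log. Comput. \textbf{2}(3), 297--347 (1992)

\bibitem{Beffara}
Beffara, E.: Functions as proofs as processes. arXiv:1107.4160

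\bibitem{Bruscoli}
Bruscoli, P.: A purely logical account of sequentiality in proof search.
In: ICLP 2002. LNCS, vol.~2401, pp.~302--316. Springer (2002)

\bibitem{CHY}
Carbone, M., Honda, K., Yoshida, N.: Structured communication-centered
programming for web services. ACM Trans. Program. Lang. Syst. \textbf{34}(2)
(2012)

\bibitem{CLM}
Cruz-Filipe, L., Larsen, K.S., Montesi, F.: The paths to choreography
extraction. In: FoSSaCS 2017. arXiv:1610.10050

\bibitem{DH}
De Nicola, R., Hennessy, M.: Testing equivalences for processes.
Theor. Comput. Sci. \textbf{34}, 83--133 (1984)

\bibitem{Girard}
Girard, J.-Y.: Linear logic. Theor. Comput. Sci. \textbf{50}, 1--102 (1987)

\bibitem{GHH}
van Glabbeek, R., H\"ofner, P., Horne, R.: Assuming just enough fairness to make
session types complete for lock-freedom. In: LICS 2021. arXiv:2104.14226

\bibitem{Keller}
Keller, R.M.: A fundamental theorem of asynchronous parallel computation.
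In: Parallel Processing. LNCS, vol.~24. Springer (1975)

\bibitem{Miller}
Miller, D.: The $\pi$-calculus as a theory in linear logic: preliminary results.
In: ELP 1992. LNCS, vol.~660. Springer (1993)

\bibitem{Milner}
Milner, R.: Communicating and Mobile Systems: the $\pi$-Calculus.
Cambridge University Press (1999)

\bibitem{Montesi}
Montesi, F.: Introduction to Choreographies. Cambridge University Press (2023)

\bibitem{PY}
Pischke, K., Yoshida, N.: Top-down = bottom-up: sound and complete
characterisations of liveness by multiparty global protocols.
arXiv:2607.21489 (2026)

\end{thebibliography}

\end{document}
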